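\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The flip-graph of the $4$-dimensional cube is connected:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pournin proved, with the help of a computer, that flips connect all the triangulations of the vertex set of the $4$-dimensional cube. A short proof that needs no computer is given here. It applies to every $4$-dimensional subset of this vertex set.
\end{abstract}

\section{Introduction}

All the triangulations of the vertex set of the $3$-dimensional cube are regular \cite{deL96}, and the regular triangulations of any point configuration are connected by flips \cite{GKZ94}. This argument is not available in dimension $4$, where the cube has non-regular triangulations \cite{deL96}. Pournin showed that the flip-graph of $\{0,1\}^4$ is connected nonetheless \cite{Pou13}. His proof rests on a computer inspection of $1\,588$ triangulations of dimension $3$, followed by a separate treatment of the exceptional triangulations that this inspection reveals. Triangulations can now be enumerated without flips \cite{Ram26}, so that connectedness can also be tested by comparing two exhaustive counts. No proof that avoids the computer seems to have been published.

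Such a proof is given in this paper, and it involves no list of triangulations. It shows that the flip-graph of \emph{every} $4$-dimensional subset $\A$ of $\{0,1\}^4$ is connected. The stronger statement is the easier one to prove, because it allows for an induction on the number of points.

Let $T$ be a triangulation of $\A$. Cutting $T$ with a hyperplane close to a vertex $x$ produces a $3$-dimensional triangulation $T/x$. If $T/x$ is regular, then flips reduce the problem to $\A\setminus\{x\}$. The main point is that such a vertex always exists. Indeed, $T/x$ is regular as soon as $x$ has few neighbors or lies in few interior triangles. Now an interior triangle contains either a diagonal of the cube or diagonals of two of its facets, and $T$ has at most nine such edges. They are too few for all the vertices to be obstructed at once.

Several ingredients come from earlier work. Shrinking the star of $x$ by flips that are read in $T/x$, and counting diagonals within a parity class of vertices, are ideas of Pournin \cite{Pou13}. Paths of regular triangulations that preserve prescribed faces are studied by Pournin and Liebling \cite{PL07}. The scheme that removes a vertex with regular contraction and then applies induction is used by Khoury \cite{Kho26} for at most eight points in general position in $\mathbb{R}^3$. Theorem~\ref{thm.reduction} below is the counterpart of his reduction, and Lemma~\ref{lem.criterion} is a $3$-dimensional analogue of a planar criterion that he uses. The new part is Theorem~\ref{thm.vertex}, which provides the vertex. No result of \cite{Kho26,Pou13,PL07} is assumed.

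Section~\ref{sec.def} sets the notation and states the four standard facts that are used without proof. Section~\ref{sec.first} describes the interior triangles of a triangulation of $\A$. Section~\ref{sec.flips} gives the regularity criterion and the induction step. The vertex with regular contraction is found in Section~\ref{sec.main}, where the proof is completed.

\section{Definitions and standard facts}\label{sec.def}

A \emph{triangulation} of a finite set of points $\mathcal{B}$ is a family $T$ of affinely independent subsets of $\mathcal{B}$, closed under taking subsets, whose convex hulls cover $\conv(\mathcal{B})$ and have pairwise disjoint relative interiors. The members of $T$ are its \emph{faces}. A face is \emph{interior} when its convex hull does not lie in the boundary of $\conv(\mathcal{B})$. The \emph{link} of a face $t$ consists of the faces $s$ disjoint from $t$ such that $s\cup t\in T$.

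A \emph{circuit} is a minimal affinely dependent set $z$. The signs in its affine dependence split it into two parts $z^-$ and $z^+$. Suppose that the sets $z\setminus\{v\}$, for $v\in z^+$, are faces of $T$ and all have the same link $L$. One then obtains another triangulation by removing the faces that contain $z^-$ and inserting the sets $s\cup t$, where $z^+\subseteq s\subsetneq z$ and $t\in L$. This operation is a \emph{flip} \cite{DRS10}. The \emph{flip-graph} $\gamma(\mathcal{B})$ has the triangulations of $\mathcal{B}$ as vertices and the flips as edges.

A height function $w:\mathcal{B}\to\mathbb{R}$ \emph{induces} $T$ when the faces of $T$ are exactly the sets $t$ for which some affine function equals $w$ on $t$ and is less than $w$ on $\mathcal{B}\setminus t$. In this case, $T$ is \emph{regular}. The following facts are classical.

\begin{itemize}
\item[(F1)] The height functions that induce a given regular triangulation of $\mathcal{B}$ form the interior of a polyhedral cone. These cones are the maximal cones of a complete fan in $\mathbb{R}^{\mathcal{B}}$, the secondary fan, and two triangulations whose cones share a facet differ by a flip. In particular, the regular triangulations all lie in one component of $\gamma(\mathcal{B})$. See \cite{GKZ94} and \cite[Chapter 5]{DRS10}.

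\item[(F2)] A triangulation is regular if and only if some continuous function is affine on each of its simplices and strictly convex across each interior face of codimension $1$. Such a function is convex, and its domains of linearity are the maximal simplices. See \cite[Section 2.3]{DRS10}.

\item[(F3)] Every triangulation of a $d$-dimensional set of at most $d+3$ points is regular \cite{Lee91}.

\item[(F4)] Let $x$ be a vertex of $\conv(\mathcal{B})$ such that $\mathcal{B}\setminus\{x\}$ has the same dimension as $\mathcal{B}$. Every triangulation $U$ of $\mathcal{B}\setminus\{x\}$ is contained in a unique triangulation $U^x$ of $\mathcal{B}$. The additional faces are the sets $t\cup\{x\}$, where $t\in U$ lies in a facet of $\conv(\mathcal{B}\setminus\{x\})$ that is \emph{visible}, in the sense that $x$ is strictly beyond it. See \cite[Section 4.3]{DRS10}.
\end{itemize}

From now on, $\A$ is a $4$-dimensional subset of $\{0,1\}^4$ and $T$ is a triangulation of $\A$. Each point $x$ of $\A$ is a vertex of $\conv(\A)$, and hence of $T$. Its \emph{neighbors} are the points joined to it by an edge of $T$.

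Fix a hyperplane $H$ that strictly separates $x$ from the rest of $\A$. The simplices of $T$ that contain $x$ cut out a triangulation of the $3$-dimensional polytope $H\cap\conv(\A)$. It is denoted by $T/x$ and called the \emph{contraction} of $T$ at $x$. It has one vertex $y/x$ for each neighbor $y$ of $x$, and it is regarded as a triangulation of these points. Its interior edges correspond to the interior triangles of $T$ that contain $x$.

\section{Diagonals and interior triangles in $\{0,1\}^4$}\label{sec.first}

The points of $\{0,1\}^4$ are named after their non-zero coordinates. For instance, $e_{134}=(1,0,1,1)$, and $0$ is the origin. The facet of the cube on which the $i$-th coordinate equals $c$ is denoted by $F_i^c$. The \emph{distance} of two points, or the \emph{length} of the edge they form, is the number of coordinates in which they differ.

An edge of length $4$ is a diagonal of the cube, and an edge of length $3$ is a diagonal of one of its eight facets. Two distinct faces of $T$ cannot have the same barycenter, which gives the following.

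\begin{proposition}\label{prop.diag}
The triangulation $T$ contains at most one diagonal of the cube and at most one diagonal of each facet of the cube.
\end{proposition}

If $T$ has an edge of length $4$, its two ends are called the \emph{poles}. Otherwise there are no poles. Denote by $d(x)$ the number of edges of length $3$ of $T$ that contain $x$.

\begin{proposition}\label{prop.triangle}
The edge lengths of an interior triangle of $T$ sum to $8$. In particular, such a triangle either contains both poles or has edge lengths $3$, $3$, and $2$.
\end{proposition}

\begin{proof}
An interior triangle lies in no facet of the cube. Each of the four coordinates is therefore non-constant on its vertices, and contributes $1$ to the length of exactly two of its edges.
\end{proof}

Up to a symmetry of the cube, there is only one triangle with edge lengths $3$, $3$, and $2$. The next lemma records what its presence implies.

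\begin{lemma}\label{lem.triangle}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. If $\{0,e_{ijk},e_{ijl}\}$ is an interior triangle of $T$, then
\begin{itemize}
\item[i.] $\A$ contains $e_{ij}$, or it contains both $e_i$ and $e_j$,
\item[ii.] $e_{ij}$ is not a pole, and $\{e_i,e_j,e_{1234}\}$ is not a face of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
The linear function $u\mapsto u_k+u_l-u_i$ vanishes on the triangle. As the triangle is interior, this function is negative at some point of $\A$, which can only be $e_i$ or $e_{ij}$. In the same way, $\A$ contains $e_j$ or $e_{ij}$. This proves the first assertion. The identities
\[
0+e_{ijk}+e_{ijl}\;=\;2e_{ij}+e_{kl}\;=\;e_i+e_j+e_{1234}
\]
show that the barycenter of the triangle lies in the relative interiors of the convex hulls of $\{e_{ij},e_{kl}\}$ and of $\{e_i,e_j,e_{1234}\}$. Hence, neither of these sets is a face of $T$.
\end{proof}

\section{Flips at a vertex with regular contraction}\label{sec.flips}

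The arguments of this section do not depend on the geometry of the cube. The first one is a regularity criterion. It builds a convex function from its creases, as in the Maxwell--Cremona correspondence between stresses and liftings (see \cite{Ryb99}).

\begin{lemma}\label{lem.criterion}
Let $x$ and $y$ be distinct points of $\A$. Assume that at most two interior triangles of $T$ contain both $x$ and $y$, and that at most one contains $x$ but not $y$. Then $T/x$ is regular.
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be two tetrahedra of $T/x$ that share a triangle. Call \emph{crease} from $s$ to $s'$ an affine function that vanishes on this triangle and is positive at the fourth vertex of $s'$. Its negative is then taken as the crease from $s'$ to $s$. The crease at a given triangle is unique up to a positive factor. A choice of creases is \emph{balanced} at an interior edge if the creases met while turning once around this edge sum to zero.

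The creases around any single interior edge can be balanced. Indeed, project along this edge onto a plane, sending the edge to the origin. The tetrahedra around it span sectors, of angles less than $\pi$, that tile the plane. Consider the function that is linear on each sector and equals $1$ at the unit vectors of the rays that bound the sectors. It is the gauge of a convex polygon inscribed in the unit circle, so it is strictly convex across each ray. The differences of its consecutive linear pieces pull back to creases whose sum is zero.

Now list the interior edges of $T/x$, starting with those that contain $y/x$, if there are any. For each edge $\varepsilon$ of the list, at most one triangle of $T/x$ contains both $\varepsilon$ and an earlier edge. Indeed, if $\varepsilon$ contains $y/x$, there is at most one earlier edge. Otherwise, all the earlier edges contain $y/x$, and the triangle must be $\varepsilon\cup\{y/x\}$. Choose balanced creases around each edge in turn. At each step, at most one of these creases has already been chosen, and it can be matched by multiplying all the new ones by a positive number. Give arbitrary creases to the remaining interior triangles. The resulting choice is balanced at every interior edge.

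It follows that the creases sum to zero along every closed chain of adjacent tetrahedra. To see this, follow the chain by a loop in the interior of the polytope triangulated by $T/x$. By convexity, this loop bounds a singular disk in that interior. In general position, the disk misses the vertices and crosses the interior edges at finitely many points. The sum along the loop is then a signed sum of the sums around these edges.

Fix a tetrahedron $s_0$, and let $f_s$ be the sum of the creases along any chain from $s_0$ to $s$. The affine functions $f_s$ fit together into a continuous function that is strictly convex across every interior triangle. By (F2), $T/x$ is regular.
\end{proof}

The induction step comes next. The flips it requires are copied from a path of regular triangulations, along which only the height of $x$ varies.

\begin{theorem}\label{thm.reduction}
Let $x$ be a point of $\A$ such that $T/x$ is regular, and let $\A'=\A\setminus\{x\}$. If $\A'$ is $3$-dimensional, or if $\gamma(\A')$ is connected, then $T$ is connected in $\gamma(\A)$ to a regular triangulation.
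\end{theorem}

\begin{proof}
Translate $x$ to the origin. Take a convex function for $T/x$ as in (F2), and extend it to a positively homogeneous function $f$ on the cone spanned by $\A$. The domains of linearity of $f$ are the cones spanned by the maximal faces of $T$ that contain $x$. Put $w=f$ at $x$ and at its neighbors, and $w=f+1$ on the rest of $\A$. For every maximal face $t$ of $T$ that contains $x$, the affine function equal to $w$ on $t$ is then less than $w$ on $\A\setminus t$. This remains true after a small generic perturbation of $w$, and the perturbed function induces a regular triangulation $R_0$ that contains all these faces $t$. As they cover a neighborhood of $x$ in $\conv(\A)$, the triangulations $T$ and $R_0$ have the same faces containing $x$. If $\A'$ is $3$-dimensional, every maximal face contains $x$, and $T=R_0$. Assume from now on that $\A'$ is $4$-dimensional and that $\gamma(\A')$ is connected.

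Let $w(x)$ increase to infinity while the other heights stay fixed. Since $w$ is generic, its restriction to $\A'$ induces a triangulation $V$ of $\A'$, and the half-line it describes avoids the cones of codimension at least $2$ of the secondary fan. By (F1), one obtains regular triangulations $R_0,\ldots,R_m$ of $\A$, each related to the next by a flip. When $w(x)$ is large enough, every face of $V$ is a face of the induced triangulation, so that $R_m=V^x$.

Raising $w(x)$ never removes a face that avoids $x$, because the affine function that certifies this face still does so. The flip from $R_j$ to $R_{j+1}$ removes the part $z^-$ of its circuit, and therefore $x\in z^-$. In particular, all the sets $z\setminus\{v\}$ with $v\in z^+$ contain $x$. Whether this flip is possible, and which faces it removes and inserts, thus depends only on the faces that contain $x$. Consequently, the same $m$ flips can be performed starting from $T$, and the two sequences have the same faces containing $x$ at each step. Let $T'$ be the resulting triangulation. Its maximal faces that avoid $x$ cover the same region as those of $V^x$, namely $\conv(\A')$. By (F4), $T'=U^x$ for some triangulation $U$ of $\A'$.

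By assumption, $U$ is connected to $V$ in $\gamma(\A')$. It remains to check that if $W_1$ and $W_2$ are triangulations of $\A'$ related by a flip, with circuit $z$ and link $L$, then $W_1^x$ and $W_2^x$ are related by a flip as well. For $v\in z^+$, the link of $z\setminus\{v\}$ in $W_1^x$ consists of $L$ and of the sets $t\cup\{x\}$ such that $t\in L$ and $t\cup(z\setminus\{v\})$ lies in a visible facet. This does not depend on $v$, because $z\setminus\{v\}$ has the same affine hull as $z$. Hence, $z$ can be flipped in $W_1^x$. The result contains $W_2$, so it is $W_2^x$ by (F4). This connects $T'=U^x$ to the regular triangulation $V^x$.
\end{proof}

\section{The flip-graph of $\A$ is connected}\label{sec.main}

It must now be shown that some contraction of $T$ is regular. The first two lemmas deal with the vertices that lie in at most one edge of length $3$.

\begin{lemma}\label{lem.leaf}
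Let $x$ be a point of $\A$, other than a pole, such that $d(x)\leq1$ and $T/x$ is not regular. Then $x$ lies in an edge $\{x,y\}$ of $T$ of length $3$, and $T$ has at least three interior triangles $\{x,y,z\}$. In each of them, $z$ is at distance at least $3$ from $y$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop.triangle}, an interior triangle that contains $x$ is either made up of $x$ and the two poles, or has an edge of length $3$ at $x$. If $d(x)=0$, there is at most one such triangle, and $T/x$ is regular by Lemma~\ref{lem.criterion}. Hence $x$ lies in a unique edge $\{x,y\}$ of length $3$, and at most one interior triangle contains $x$ but not $y$. By Lemma~\ref{lem.criterion} again, at least three interior triangles contain $\{x,y\}$. In such a triangle $\{x,y,z\}$, the edge $\{x,z\}$ has length at most $2$. As the three lengths sum to $8$, the edge $\{y,z\}$ has length at least $3$.
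\end{proof}

\begin{lemma}\label{lem.noleaf}
If no contraction of $T$ is regular, then $d(x)\geq2$ for every point $x$ of $\A$ other than a pole.
\end{lemma}

\begin{proof}
Suppose that $x$ is not a pole and that $d(x)\leq1$. Apply Lemma~\ref{lem.leaf}. After a symmetry of the cube, $x=e_{123}$ and $y=0$. Thus, at least three of the following sets are interior triangles of $T$:
\[
t_1=\{0,e_{123},e_{234}\},\quad t_2=\{0,e_{123},e_{134}\},\quad t_3=\{0,e_{123},e_{124}\},\quad t_4=\{0,e_{123},e_{1234}\}.
\]
Permuting the first three coordinates, one can assume that $t_2$ and $t_3$ are interior triangles of $T$ and that $e_1$ is not a pole. Indeed, if $t_4\in T$, the poles are $0$ and $e_{1234}$. Otherwise, $t_1$, $t_2$, and $t_3$ are all available, and at most one of $e_1$, $e_2$, and $e_3$ is a pole. Note that $T$ now contains the diagonals through $0$ of the facets $F_2^0$, $F_3^0$, and $F_4^0$. By Proposition~\ref{prop.diag}, it contains no other diagonal of these facets.

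First, $e_1$ does not belong to $\A$. Otherwise, the only edge of length $3$ that $T$ could have at $e_1$ would be the diagonal $\{e_1,e_{1234}\}$ of $F_1^1$. By Lemma~\ref{lem.leaf}, $T$ would contain $\{e_1,e_{1234},z\}$ for three of the points $z\in\{0,e_2,e_3,e_4\}$. However, Lemma~\ref{lem.triangle}, applied to $t_3$ and $t_2$, rules out both $e_2$ and $e_3$.

By Lemma~\ref{lem.triangle}, it follows that $e_{12}$ and $e_{13}$ belong to $\A$ and are not poles. They are not opposite in $F_1^1$, so one of them lies in no diagonal of this facet that belongs to $T$. Exchanging the second and third coordinates if needed, assume that it is $e_{12}$. The only edge of length $3$ that $T$ can have at $e_{12}$ is then the diagonal $\{e_{12},e_{234}\}$ of $F_2^1$. By Lemma~\ref{lem.leaf}, $T$ contains $\{e_{12},e_{234},z\}$ for three of the points $z\in\{0,e_1,e_{13},e_{14}\}$. Since $e_1\notin\A$, the triangle $\{e_{12},e_{13},e_{234}\}$ belongs to $T$. This triangle has the same barycenter as $t_4$, because
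\[
e_{12}+e_{13}+e_{234}=0+e_{123}+e_{1234}.
\]
Therefore $t_4\notin T$, and $t_1$ is an interior triangle of $T$.

At this point, $T$ contains the diagonals through $0$ of all four facets $F_i^0$, the diagonal $\{e_{12},e_{234}\}$ of $F_2^1$, and the diagonal $\{e_{13},e_{234}\}$ of $F_3^1$. The points $e_2$, $e_3$, and $e_{23}$ lie in no facets other than these six, and in none of these six diagonals. Hence they lie in no edge of $T$ of length $3$, and by Lemma~\ref{lem.leaf}, those that belong to $\A$ are poles. Now apply Lemma~\ref{lem.triangle} to $t_1$. The point $e_{23}$ is not a pole, so it is not in $\A$. Then $e_2$ and $e_3$ both belong to $\A$, and both are poles. This is impossible, as they are at distance $2$.
\end{proof}

The rest is a count of edges.

\begin{theorem}\label{thm.vertex}
For every triangulation $T$ of a $4$-dimensional subset $\A$ of $\{0,1\}^4$, there is a point $x\in\A$ such that $T/x$ is regular.
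\end{theorem}

\begin{proof}
Suppose that no contraction of $T$ is regular. By (F3), every point of $\A$ has at least $7$ neighbors. By Lemma~\ref{lem.noleaf}, $d(x)\geq2$ unless $x$ is a pole.

Split $\A$ into two classes $X$ and $Y$ according to the parity of the sum of the coordinates. The poles, if any, are in the same class, say $Y$. Each edge of length $3$ joins $X$ to $Y$, so Proposition~\ref{prop.diag} gives
\begin{equation}\label{eq.count}
\sum_{x\in X}d(x)=\sum_{y\in Y}d(y)\leq8.
\end{equation}
In particular, $|X|\leq4$. It will be shown that $|Y|\leq4$ as well. This is immediate from (\ref{eq.count}) when there are no poles.

Assume that there are poles $p$ and $q$, and let $b=|Y|-2$. The edges of length $2$ at a pole lead to the $b$ other points of $Y$. The edges of length $1$ lead to $X$, and no point is at distance $1$ from both poles. Adding the numbers of neighbors of $p$ and of $q$, one obtains
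\[
14\leq 2+|X|+\bigl(2b+d(p)+d(q)\bigr)\leq 2+4+8,
\]
where the last bound comes from (\ref{eq.count}). Equality therefore holds throughout: $|X|=4$ and $2b+d(p)+d(q)=8$. By (\ref{eq.count}), this forces $d(v)=2$ for every point $v$ of $\A$ other than the poles.

Consider a point $x\in X$ and its two edges $\{x,y\}$ and $\{x,y'\}$ of length $3$. Suppose that neither $y$ nor $y'$ is a pole. Each of them then lies in exactly one other edge of length $3$, say $\{y,z\}$ and $\{y',z'\}$. Moreover, $\{x,p,q\}\notin T$, since $x$ is at distance $3$ from one of the poles. By Proposition~\ref{prop.triangle}, the interior triangles that contain $x$ are among
\[
\{x,y,y'\},\quad\{x,y,z\},\quad\{x,y',z'\},
\]
and Lemma~\ref{lem.criterion} shows that $T/x$ is regular, a contradiction. Hence each of the four points of $X$ is joined to a pole by an edge of length $3$. It follows that $d(p)+d(q)\geq4$, so that $b\leq2$ and $|Y|\leq4$.

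Since every point has at least $7$ neighbors, $|X|=|Y|=4$ and any two points of $\A$ form an edge of $T$. At most $8$ of the $16$ edges between $X$ and $Y$ have length $3$, so at least $8$ have length $1$. Two of these are parallel, say $\{u,u+e_i\}$ and $\{v,v+e_i\}$. But then $\{u,v+e_i\}$ and $\{v,u+e_i\}$ are distinct edges of $T$ with the same midpoint, which is impossible.
\end{proof}

The main result follows.

\begin{theorem}\label{thm.main}
The flip-graph of every $4$-dimensional subset of $\{0,1\}^4$ is connected. In particular, the flip-graph of $\{0,1\}^4$ is connected.
\end{theorem}

\begin{proof}
Let $\A$ be such a subset, and assume by induction that the result holds for the smaller ones. Given a triangulation $T$ of $\A$, Theorem~\ref{thm.vertex} provides a point $x$ such that $T/x$ is regular. Either $\A\setminus\{x\}$ is $3$-dimensional, or its flip-graph is connected by induction. In both cases, Theorem~\ref{thm.reduction} connects $T$ to a regular triangulation of $\A$. By (F1), all of these lie in one component of $\gamma(\A)$.
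\end{proof}

\section{Discussion}

Theorem~\ref{thm.main} guarantees that an exploration of $\gamma(\{0,1\}^4)$ reaches every triangulation. The exploration reported in \cite{Pou13} finds $92\,487\,256$ of them, in $247\,451$ symmetry classes. These two numbers remain the output of a computation, which has not been repeated here and plays no role in the proof.

The simplification comes from the freedom to choose the vertex. In \cite{Pou13}, the corners are cut at the vertices of a prescribed parity class, and one has to find flips in whatever contractions occur there. When any vertex may be removed, non-regular contractions never have to be flipped. It is enough to know that they cannot occur at all the vertices simultaneously.

Theorem~\ref{thm.reduction} and its proof are valid in any dimension for points in convex position. On the other hand, Theorem~\ref{thm.vertex} relies on the very short list of interior triangles given by Proposition~\ref{prop.triangle}. In $\{0,1\}^5$, their role would be played by interior tetrahedra, which are more varied. One may ask whether every triangulation of a $5$-dimensional subset of $\{0,1\}^5$ can at least be flipped to one that has a regular contraction. By the same induction, a positive answer would imply that the flip-graph of the $5$-dimensional cube is connected.

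\end{document}
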